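\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill\rule{3mm}{3mm}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\T}{{\rm T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tg}{\tilde g}
\newcommand{\tM}{\tilde M}
\newcommand{\tP}{\tilde P}
\newcommand{\tL}{\tilde L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The rigid body in a quadratic potential:\\
globally defined integrable discretizations of arbitrarily high order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

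\begin{abstract}
Suris discretized the $n$-dimensional rigid body in a quadratic potential by an
integrable Lagrangian correspondence. It has order two, it is multi-valued, and
it has real branches only for bounded momenta. For every even $s$ and every
step size we construct a real analytic symplectic diffeomorphism of the whole of
$T^*{\rm SO}(n)$ which has order $2s$ and preserves the undeformed spectral
integrals. It is generated by $s/2$ discrete Lagrange functions given in closed
form. The order $2s$ is the highest attainable with $s$ steps of
Moser--Veselov type. The error grows at most linearly for all times, and at a
fixed step size it tends to zero superexponentially in $s$. We also find the
interpolating Hamiltonians and integrate the maps, including that of Suris, in
theta functions.
\end{abstract}

\section{Introduction}

Rigid body dynamics supplies several of the rare mechanical problems with a
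discretization that is both variational and integrable. Moser and Veselov [MV]
treated the free $n$-dimensional top, and Bobenko and Suris [BS1] the Lagrange
top. Suris [S1] treated a body with fixed center of mass in an arbitrary
quadratic potential, whose integrability in continuous time goes back to Reyman
[R] and Bogoyavlensky [B]. This last problem contains the free top and the
Clebsch case, and it is our subject.

The discretization of [S1] is a Poisson correspondence with a Lax
representation. Its accuracy is of second order. Moreover, it is not a map of
the phase space: for small momenta it has several real branches, and for large
momenta it has none. The same is true already for the free top; see [CL] for the
solvability question there.

We remove both limitations. Let $J>0$ be the inertia matrix and $A$ the matrix
of the potential. Our simplest discretization, with step size $h$, has the
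Lagrange function
\begin{equation}\label{L4}
\bbL(g,\tg)=-\frac{\sqrt3}{h}\,\tr\sqrt{J\Big(I+g^\T C\tg+\tg^\T Cg
-\frac{h^2}{3}\big(g^\T Ag+\tg^\T A\tg\big)\Big)J}\;,
\end{equation}
where $C=(I-h^2A/3+h^4A^2/9)^{1/2}$. It is defined where the matrix under the
root is positive definite, and it gives a method of order four. It is the case
$s=2$ of a family of maps $\Phi_{s,h}$, $s=2,4,6,\ldots$, with the following
properties for all $n\ge2$, $J$ and $A$.
\begin{itemize}
\item For every $h>0$, $\Phi_{s,h}$ is a reversible real analytic symplectic
diffeomorphism of all of $T^*{\rm SO}(n)$. It preserves the spectral integrals
of the continuous problem, including the energy, and all these maps commute
(Theorems 1--3).
\item It is the time one map of an explicit global Hamiltonian (Theorem 4).
\item It has order $2s$, with an error bound valid for all times. No composition
of $s$ steps of Suris' type, with real or complex step sizes, has a higher order
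(Theorem 5).
\item Its generic orbits are given by theta functions (Theorem 6). The same
formula integrates the map of [S1], a problem left open there.
\end{itemize}

The closest results on accuracy that we know concern the free top with $n=3$.
McLachlan and Zanna [MZ] raised the order of the Moser--Veselov map by rescaling
the initial data. Hairer and Vilmart [HV] reached any order by modifying the
moments of inertia. General composition methods [HLW] also raise the order. All
these constructions use real Moser--Veselov steps and inherit the bound on the
momenta. Other integrable discretizations of related systems are found in [S2]
and [FJ]. As far as we know, the Lagrange function \eqref{L4} and its global
solvability are new even for the free top with $n=3$.

Several of our tools are borrowed. Refactorization of matrix polynomials comes
from [MV], and Deift, Li and Tomei [DLT] interpolated the maps of [MV] by flows.
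Complex conjugate parameters were used in [KPR] to obtain real B\"acklund
transformations. Differentiating a generating function with respect to its
parameter is the spectrality argument of [KS], [Z]. Complex time steps are
familiar in numerical analysis [CCDV], and so, for linear equations, is the
splitting of a Pad\'e approximant into elementary steps [DT].

Sect.~2 and 3 contain the facts we need on discrete Lagrangian mechanics and on
the top. The global maps are constructed in Sect.~4, their accuracy is studied in
Sect.~5, and they are integrated in Sect.~6. Particular cases occupy Sect.~7,
and Sect.~8 concludes.

\section{Discrete Lagrangian mechanics on open subsets of $G\times G$}

Let $G={\rm SO}(n)$, with the scalar product
$\langle\xi,\eta\rangle=-\frac12\tr(\xi\eta)$ on ${\rm so}(n)$. Left
translations identify $T^*G$ with the set of pairs $(g,M)\in G\times{\rm so}(n)$.
The canonical one-form is $\alpha=\langle M,g^{-1}dg\rangle$.

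A smooth function $\bbL$ on an open set $\cD\subset G\times G$ relates $(g,M)$
to $(\tg,\tM)$ through
\begin{equation}\label{gen}
d\bbL(g,\tg)=\langle\tM,\tg^{-1}d\tg\rangle-\langle M,g^{-1}dg\rangle .
\end{equation}
Suppose that the {\it Legendre transformation} $\ell:(g,\tg)\mapsto(g,M)$ is a
diffeomorphism onto its image. Then $\Phi:(g,M)\mapsto(\tg,\tM)$ is a symplectic
map, and its orbits correspond to the critical sequences of
$\sum_k\bbL(g_k,g_{k+1})$; see [MV], [BS1]. If $\cD=G\times G$, the momentum $M$
is bounded by compactness. Hence {\it no Lagrange function that is smooth on all
of $G\times G$ defines a map of all of $T^*G$.} This is why we work with proper
open subsets.

We use the following form of the Hamilton--Jacobi equation.

\begin{lemma}\label{HJ}
Let $\Phi_t$, $0<t\le1$, be a smooth family of maps of an open set
$\cO\subset T^*G$ into itself, satisfying \eqref{gen} with Lagrange functions
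$\bbL_t$. Assume that $\Phi_t\to{\rm id}$ as $t\to0$, and that
\[
-\partial_t\bbL_t(g,\tg)=F_t(\tg,\tM)+{\rm const}(t)
\]
with $F$ smooth on $[0,1]\times\cO$. Assume also that the $F_t$ Poisson commute
with each other and with a function on $\cO$ having compact level sets. Then
$\Phi_1$ is the time one map of the Hamiltonian $\int_0^1F_t\,dt$.
\end{lemma}
{\bf Proof.} Regard $f_t=\bbL_t(g,\tg)$ as a function on $\cO$, and let $\xi_t$
be the velocity field of the family. By \eqref{gen},
$\Phi_t^*\alpha-\alpha=df_t$ and
$\dot f_t=\partial_t\bbL_t+\Phi_t^*(\alpha(\xi_t))$. Differentiating the first
identity and using Cartan's formula gives $\iota_{\xi_t}d\alpha=-dF_t$. So
$\xi_t$ is the Hamiltonian field of $F_t$. These fields are complete and
commute. Therefore the time one map of $\int_0^tF_\tau d\tau$ solves the same
differential equation in $t$ as $\Phi_t$, with the same value at $t=0$. \qed

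\section{The top and its second order discretization}

Fix $J={\rm diag}(J_1,\ldots,J_n)>0$ and a real symmetric matrix $A$. Throughout,
\[
P=g^\T Ag,\qquad \tP=\tg^\T A\tg,\qquad W=g^\T\tg .
\]
A Hamiltonian $F(M,P)$ generates the equations
\begin{equation}\label{Heq}
\dot g=g\,\nabla_MF,\qquad \dot M=[M,\nabla_MF]-[P,\nabla_PF],
\end{equation}
where $\nabla_P$ refers to the scalar product $\frac12\tr(P_1P_2)$. We write
$\varphi_F^t$ for their flow. The top has the Hamiltonian
\[
H=-\tfrac12\tr(J\Omega^2)-\tfrac12\tr(JP),\qquad M=J\Omega+\Omega J,
\]
whose level sets in $T^*G$ are compact. Its Lax matrix is
\[
L(\lambda)=P+\lambda M+\lambda^2J^2 .
\]
The coefficients of $\det(L(\lambda)-\mu)$ are called the {\it spectral
integrals}. They are in involution, and for generic $J$ and $A$ they contain
$n(n-1)/2$ independent functions [R], [B], [RSTS].

For a matrix polynomial put $U^*(\lambda)=U^\T(-\lambda)$. Hermitian conjugation
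is denoted by $\dagger$, the operator norm by $\|\cdot\|$, and scalars stand for
multiples of $I$. We have $L^*=L$, and $L(\lambda)$ is Hermitian for imaginary
$\lambda$.

The Lagrange function of [S1] is
$-\epsilon^{-1}\tr\big(\tg Jg^\T(I-\epsilon^2A_{\rm S}/2)\big)$. Its integrals
are those of the top with $A=A_{\rm S}-\epsilon^2A_{\rm S}^2/4$. For small
$\epsilon$ we use this $A$ as the parameter, so that the function reads
\begin{equation}\label{LS}
\bbL^{\rm S}_\epsilon=-\epsilon^{-1}\tr\big(\tg Jg^\T(I-\epsilon^2A)^{1/2}\big).
\end{equation}
With $V=(I-\epsilon^2P)^{1/2}W$, the equations of [S1] are
\begin{equation}\label{Seq}
VV^\T=I-\epsilon^2P,\qquad VJ-JV^\T=\epsilon M,\qquad JV-V^\T J=\epsilon\tM .
\end{equation}
They say that $I-\epsilon^2L=(V+\epsilon\lambda J)(V^\T-\epsilon\lambda J)$, and
that $I-\epsilon^2\tL$ is the product in the opposite order. There is no real
solution if $|\epsilon|\,\|M\|>2\|J\|\,\|I-\epsilon^2A\|^{1/2}$.

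Take $\epsilon=1$ in the first two equations of \eqref{Seq}. Their linearization
at $V=I$ is invertible, because $J_i+J_j>0$. Hence they have a holomorphic
solution $V(M,P)$ near $(0,0)$ with $V(0,0)=I$. The choice
$V=V(\epsilon M,\epsilon^2P)$ defines the branch $\Psi_\epsilon$ of Suris'
correspondence that is close to the identity. On a given compact set it makes
sense for all small complex $\epsilon$.

Now let $\re z>0$ and $\im z\ne0$. Since $z^2$ is not real, the even polynomial
$\det(z^2-L(\lambda))$ has no imaginary zeros. So exactly $n$ of its zeros,
$\nu_1,\ldots,\nu_n$, lie in the right half-plane. Put
\[
\sigma(z)=\nu_1^{-1}+\cdots+\nu_n^{-1}.
\]
This is an analytic function of $z$ and of the spectral integrals, defined for
all real $(M,P)$.

\begin{lemma}\label{Hm}
There are real polynomials $H_m(M,P)$, $m\ge0$, and constants $c_0,c_1$
depending only on $J$, with the following properties.

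{\rm a)} Let $\|M\|\le\varrho$ and $\|P\|\le\varrho^2$. Then
\begin{equation}\label{sigma}
z\sigma(z)=\tr J-\sum_{m\ge0}z^{-2m-2}H_m\qquad\text{for }|z|>c_1\varrho,
\end{equation}
and the vector field \eqref{Heq} of $H_m$ satisfies
\begin{equation}\label{speed}
\|\dot g\|+\varrho^{-1}\|\dot M\|\le c_0\,(c_1\varrho)^{2m+1}.
\end{equation}

{\rm b)} $H_0=H$, and for each fixed $P$ the degree of $H_m$ in $M$ is exactly
$2m+2$. The $H_m$ Poisson commute with each other and with the spectral
integrals.
\end{lemma}
{\bf Proof.} a) The function $\cS(M,P)=\tr\big(V(M,P)^{-1}J\big)$ is holomorphic
and bounded on a complex domain $\|M\|\le2r_0$, $\|P\|\le2r_0^2$. Put
$c_1=1/r_0$. With $V=V(M/z,P/z^2)$ we have
\[
z^2-L=(zV+\lambda J)(zV^\T-\lambda J).
\]
For $M=P=0$ the determinant of the second factor has its zeros in the right
half-plane. They cannot cross the imaginary axis along the path $(tM,tP)$,
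$0\le t\le1$. Thus they are the $\nu_j$, and $z\sigma(z)=\cS(M/z,P/z^2)$.

Transposing $L$ shows that $\sigma$, hence $\cS$, is even in $M$. Give $M$ weight
1 and $P$ weight 2, and let $-H_m$ be the part of $\cS$ of weight $2m+2$. This
gives \eqref{sigma}. By the Cauchy inequalities the gradients of the $H_m$ are
bounded, uniformly in $m$, for $\|M\|\le r_0$, $\|P\|\le r_0^2$. By homogeneity,
$\nabla_MH_m=O((c_1\varrho)^{2m+1})$ and $\nabla_PH_m=O((c_1\varrho)^{2m})$,
which gives \eqref{speed}.

b) Expanding by weights, $V=I+\Omega+V_2+\cdots$ with $V_2+V_2^\T=\Omega^2-P$.
Hence $\cS=\tr J+\frac12\tr J(\Omega^2+P)+\cdots$, so $H_0=H$. Next take $P=0$
and $M=(J_1+J_2)w(E_{12}-E_{21})$, where the $E_{ij}$ are matrix units. Then $V$
is a plane rotation through $\arcsin w$, and
\[
\cS=\tr J-(J_1+J_2)\big(1-\sqrt{1-w^2}\,\big).
\]
All even powers of $w$ occur here, which proves the claim on degrees. The last
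claim follows by expanding $\sigma$, which is a function of the spectral
integrals. \qed

\section{A globally defined discrete time top}

Fix $\kappa$ with $\re\kappa>0$ and $\im\kappa\ne0$. The polynomial
\[
q_\kappa(\mu)=(\kappa^2-\mu)(\bar\kappa^2-\mu)
\]
is positive on the real line. Define
\[
K=g^\T q_\kappa(A)^{1/2}\,\tg=q_\kappa(P)^{1/2}W,\qquad
Q=\kappa^2+\bar\kappa^2-P-\tP+K+K^\T .
\]
The open set $\cD_\kappa=\{(g,\tg):Q>0\}$ contains the diagonal, because
$q_\kappa(\mu)^{1/2}>|\mu-\re\kappa^2|$ for real $\mu$. Our Lagrange function is
\begin{equation}\label{Lk}
\bbL_\kappa(g,\tg)=-\tr(JQJ)^{1/2},\qquad (g,\tg)\in\cD_\kappa .
\end{equation}
It is symmetric in $g$ and $\tg$. Put $N=J^{-1}(JQJ)^{1/2}J^{-1}$, so that $N>0$
and $NJ^2N=Q$.

\begin{theorem}\label{eqs}
For the Lagrange function \eqref{Lk}, the relation \eqref{gen} is the system
\begin{equation}\label{dM}
\left\{\begin{array}{l}
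M=(K-P)N^{-1}-N^{-1}(K^\T-P),\\[2mm]
\tM=N^{-1}(K-\tP)-(K^\T-\tP)N^{-1}.
\end{array}\right.
\end{equation}
\end{theorem}
{\bf Proof.} For any variation of $Q$,
\begin{equation}\label{dL}
\delta\bbL_\kappa=-\tfrac12\tr\big((JQJ)^{-1/2}J\,\delta Q\,J\big)
=-\tfrac12\tr(N^{-1}\delta Q).
\end{equation}
The variation $\delta g=g\eta$ gives $\delta Q=-\eta(K-P)+(K^\T-P)\eta$. The
variation $\delta\tg=\tg\eta$ gives $\delta Q=(K-\tP)\eta-\eta(K^\T-\tP)$.
Substitute these into \eqref{dL} and compare with \eqref{gen}. \qed
\vspace{2mm}

To solve \eqref{dM} we use the spectral factorization theorem [Y]. It states that
a real matrix polynomial $T=T^*$, positive definite on the imaginary axis, equals
$UU^*$ for a real matrix polynomial $U$ invertible in $\re\lambda\ge0$. This $U$
is unique up to a constant orthogonal right factor.

Let $q$ be a monic real polynomial of degree $s$ without real zeros. On the
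imaginary axis $L$ is Hermitian, so $q(L)$ is positive definite there {\it for
all real $M$ and $P$}. Hence there is exactly one real $U$ with
\begin{equation}\label{fact}
q(L)=UU^*,\qquad U=\lambda^sJ^s+O(\lambda^{s-1}),\qquad
\det U(\lambda)\ne0\ \text{ for }\re\lambda\ge0 .
\end{equation}
We call it the {\it stable factor} of $q(L)$.

The stable factor depends analytically on $M$, $P$ and $q$, by the implicit
function theorem. Indeed, \eqref{fact} is a system of $sn^2$ equations in $sn^2$
unknowns. Suppose that $\delta U\,U^*+U\,\delta U^*=0$ with $\deg\delta U<s$. Then
$U^{-1}\delta U=-(U^{-1}\delta U)^*$ is holomorphic in both closed half-planes
and vanishes at infinity, so $\delta U=0$.

\begin{theorem}\label{global}
{\rm a)} Let $(g,\tg)\in\cD_\kappa$, and let $M,\tM$ be given by \eqref{dM}.
Then $\tM=M+[J^2,N]$, the stable factor of $q_\kappa(L)$ is
\[
U(\lambda)=K+\lambda(M+J^2N)+\lambda^2J^2,
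\]
and
\begin{equation}\label{Lax}
q_\kappa(L)=UU^*,\qquad q_\kappa(\tL)=U^*U,\qquad LU=U\tL .
\end{equation}

{\rm b)} The Legendre transformation is a real analytic diffeomorphism of
$\cD_\kappa$ onto the whole of $T^*G$. The resulting map $\Phi_\kappa$ is a real
analytic symplectic diffeomorphism of $T^*G$. It is reversed by
$(g,M)\mapsto(g,-M)$, and it preserves all spectral integrals.
\end{theorem}
{\bf Proof.} a) We split the step into two complex ones. Let
$B=(\kappa^2-A)^{1/2}$ be the principal root. It is complex symmetric, and
$B\bar B=\bar BB=q_\kappa(A)^{1/2}$. Put
\[
D=Bg+\bar B\tg,\qquad \hat g=DN^{-1}J^{-1},\qquad
X=g^\T B\hat g,\qquad Y=\hat g^\T\bar B\tg .
\]
Since $D^\T D=Q=NJ^2N$, we have $\hat g^\T\hat g=I$. Consequently
\begin{gather}
XY=K,\qquad X^\T+Y=\hat g^\T D=JN,\label{XY1}\\
XJ=(\kappa^2-P+K)N^{-1},\qquad Y^\T J=(\bar\kappa^2-\tP+K^\T)N^{-1}.\label{XY2}
\end{gather}
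By \eqref{XY2} and \eqref{dM}, $M=XJ-JX^\T$ and $\tM=JY-Y^\T J$. The matrix
$(X^\T+Y)J=JNJ$ is symmetric, so $JX-X^\T J=YJ-JY^\T$. Call this matrix
$\hat M$, and put
\[
\hat L=\hat g^\T A\hat g+\lambda\hat M+\lambda^2J^2,\qquad
u=X+\lambda J,\qquad v=Y+\lambda J .
\]
Multiplying out gives
\[
uu^*=\kappa^2-L,\qquad u^*u=\kappa^2-\hat L,\qquad
vv^*=\bar\kappa^2-\hat L,\qquad v^*v=\bar\kappa^2-\tL .
\]
Hence $Lu=u\hat L$ and $\hat Lv=v\tL$, and $U=uv$ satisfies \eqref{Lax}. By
\eqref{XY1}, its constant term is $K$ and its linear coefficient is
\[
XJ+JY=M+J^2N=\tM+NJ^2 .
\]
In particular $U$ is real, and $\tM=M+[J^2,N]$.

It remains to locate the zeros of $\det U$. Let $\beta=\im\kappa^2\ne0$. By
\eqref{XY2},
\begin{equation}\label{ImX}
\im X=\beta N^{-1}J^{-1}.
\end{equation}
The imaginary part of $XX^\T=\kappa^2-P$ is therefore equivalent to
\[
(XJ^{-1})N^{-1}+N^{-1}(XJ^{-1})^\dagger=I .
\]
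If $w^\dagger XJ^{-1}=\nu w^\dagger$ with $w\ne0$, this gives
$2\re\nu\cdot w^\dagger N^{-1}w=w^\dagger w$, so $\re\nu>0$. Thus $u$ is
invertible for $\re\lambda\ge0$. The same argument applied to $Y^\T$ shows that
$v$ is invertible there.

b) By a), the analytic map $(g,M)\mapsto\big(g,\,g\,q_\kappa(P)^{-1/2}U(0)\big)$,
with $U$ the stable factor, is a left inverse of $\ell$. So $\ell$ is an injective
immersion between manifolds of equal dimension, and its image is open.

We claim that $\ell$ is proper. Take a sequence in $\cD_\kappa$ along which $M$ is
bounded. The eigenvalues of $XJ^{-1}$ are zeros of $\det(\kappa^2-L(\lambda))$,
so they are bounded. By \eqref{ImX},
\[
\beta\tr(J^{-1}N^{-1}J^{-1})=\im\tr(XJ^{-1})
\]
is bounded. Since $N>0$, both $N^{-1}$ and $Q^{-1}=N^{-1}J^{-2}N^{-1}$ are
bounded. Hence all limit points of the sequence in $G\times G$ lie in
$\cD_\kappa$, which proves the claim.

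The image of $\ell$ is thus open, closed and nonempty, so it is all of $T^*G$.
The symmetry of $\bbL_\kappa$ gives $\Phi_\kappa(\tg,-\tM)=(g,-M)$. Hence
$\Phi_\kappa$ is invertible and reversible. It is isospectral by \eqref{Lax}.
\qed
\vspace{2mm}

Every monic real polynomial without real zeros is a product of polynomials
$q_\kappa$.

\begin{theorem}\label{comm}
Let $q=q_{\kappa_1}\cdots q_{\kappa_r}$, and let $U$ be the stable factor of
$q(L)$. The map $\Phi_q=\Phi_{\kappa_r}\circ\cdots\circ\Phi_{\kappa_1}$ is given
by
\begin{equation}\label{Phiq}
\tg=g\,q(P)^{-1/2}U(0),\qquad \tL=U^{-1}LU .
\end{equation}
In particular, all the maps $\Phi_\kappa$ commute. The induced map
$(M,P)\mapsto(\tM,\tP)$ is a diffeomorphism of
${\rm so}(n)\times{\rm Symm}(n)$, Poisson for the Lie--Poisson bracket of the
semidirect product.
\end{theorem}
{\bf Proof.} Let $g_j$, $L_j$ and $U_j$ belong to the $j$th step, with $g_0=g$
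and $L_0=L$. Then $q_{\kappa_j}(L_{j-1})=U_jU_j^*$ and $L_{j-1}U_j=U_jL_j$. It
follows that $U=U_1\cdots U_r$ satisfies \eqref{fact} and $LU=UL_r$. Also
$U(0)=g_0^\T q(A)^{1/2}g_r$. This proves \eqref{Phiq}, in which the order of the
factors plays no role.

The formula for $\tL$ involves only $M$ and $P$. The Poisson property follows by
reduction [BS2], since $(g,M)\mapsto(M,g^\T Ag)$ is a Poisson submersion onto its
image and these images fill the space as $A$ varies. \qed
\vspace{2mm}

{\bf Remark 1.} Suris' step corresponds to $q(\mu)=\epsilon^{-2}-\mu$. As $M$ and
the imaginary $\lambda$ vary, the eigenvalues of $L(\lambda)$ take all real
values. So if $q$ changes sign, as it does for odd $s$, a real factorization
$q(L)=UU^*$ cannot exist on the whole phase space.

\section{Interpolating Hamiltonians and the order of accuracy}

\begin{theorem}\label{interp}
{\rm a)} On all of $T^*G$, $\Phi_\kappa$ is the time one map of the real analytic
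Hamiltonian
\[
\cH_\kappa=2\re\int_\kappa^\infty\big(\tr J-z\sigma(z)\big)\,dz,
\]
the integral being taken along the ray through $\kappa$. If $\|M\|\le\varrho$,
$\|A\|\le\varrho^2$ and $|\kappa|>c_1\varrho$, then
\begin{equation}\label{series}
\cH_\kappa=\sum_{m\ge0}\frac{\kappa^{-2m-1}+\bar\kappa^{-2m-1}}{2m+1}\,H_m .
\end{equation}

{\rm b)} On a given compact set and for small complex $\epsilon$, the map
$\Psi_\epsilon$ is the time one map of
$\sum_{m\ge0}\epsilon^{2m+1}H_m/(2m+1)$.
\end{theorem}
{\bf Proof.} a) Vary $\kappa$ at fixed $g,\tg$. In the notation of the proof of
Theorem \ref{global}, $Q=D^\T D$ and $\delta B=\kappa\,\delta\kappa\,B^{-1}$. By
\eqref{dL},
\[
\delta\bbL_\kappa=-\tr(J\hat g^\T\delta D)
=-\kappa\,\delta\kappa\,\tr(JX^{-1})
-\bar\kappa\,\delta\bar\kappa\,\tr\big(J(Y^\T)^{-1}\big).
\]
The eigenvalues of $XJ^{-1}$ are the zeros of $\det(\kappa^2-L)$ in the right
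half-plane, so $\tr(JX^{-1})=\sigma(\kappa)$. In the same way the last trace is
$\sigma(\bar\kappa)=\overline{\sigma(\kappa)}$. Recall here that $L$ and $\tL$
have the same $\sigma$. Thus
$\delta\bbL_\kappa=-2\re\big(\kappa\sigma(\kappa)\delta\kappa\big)$.

We apply Lemma \ref{HJ} to the family $\Phi_{\kappa/t}$, with
\[
F_t=2\re\Big[\kappa t^{-2}\big(\tr J-z\sigma(z)\big)\Big]_{z=\kappa/t}.
\]
By Lemma \ref{Hm}, $F_t$ is analytic up to $t=0$, and the $F_t$ commute with each
other and with $H$.

It remains to check that $\Phi_{\kappa/t}\to{\rm id}$. The matrix $W$ for the data
$(\kappa/t,M,P)$ equals that for $(\kappa,tM,t^2P)$, as one sees by rescaling
$\lambda$ in \eqref{fact}. For $M=P=0$ the stable factor is
$(\kappa+\lambda J)(\bar\kappa+\lambda J)$, and $W=I$. Hence $W=I+O(t)$, and by
orthogonality $W+W^\T=2I+O(t^2)$. This gives
\[
t^2Q=(2\re\kappa)^2+O(t^2),\qquad tN=(2\re\kappa)J^{-1}+O(t^2),
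\]
so $\tM-M=[J^2,N]=O(t)$. Lemma \ref{HJ} now yields the first claim, and
\eqref{series} follows from \eqref{sigma}.

b) Differentiating \eqref{LS}, we find
\[
\partial_\epsilon\bbL^{\rm S}_\epsilon
=\epsilon^{-2}\tr\big((I-\epsilon^2P)^{-1/2}WJ\big)
=\epsilon^{-2}\cS(\epsilon M,\epsilon^2P)
=\epsilon^{-2}\tr J-\sum_{m\ge0}\epsilon^{2m}H_m .
\]
The maps $\Psi_\epsilon$ are isospectral and tend to the identity. For small real
$\epsilon$, apply Lemma \ref{HJ} to $\Psi_{t\epsilon}$ on a set $\{H<E\}$. The
complex case follows by analytic continuation. \qed
\vspace{2mm}

The parameters enter these Hamiltonians only through odd power sums. We choose
them as in the Pad\'e approximation of the exponential. Let
\[
\theta_s(z)=\sum_{k=0}^s\binom sk\frac{(2s-k)!}{(2s)!}(2z)^k
=\prod_{j=1}^s\Big(1+\frac z{\kappa_j}\Big)
\]
be the reverse Bessel polynomial, normalized by $\theta_s(0)=1$. It is classical
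[G] that all $\re\kappa_j>0$ and that
\begin{equation}\label{Pade}
\theta_s(z)/\theta_s(-z)=e^{2z}+O(z^{2s+1}).
\end{equation}
We need two further known facts, whose proofs are short.

First, $(2s)!\,\theta_s(z)=\int_0^\infty t^s(t+2z)^se^{-t}dt$. So for even $s$ no
$\kappa_j$ is real.

Second,
\begin{equation}\label{roots}
|\kappa_j|\ge(s+1)/2 .
\end{equation}
Indeed, comparing coefficients shows that
$z\theta_s''-2(z+s)\theta_s'+2s\theta_s=0$. Hence the zeros are simple, and
$\sum_{l\ne j}(1-\kappa_l/\kappa_j)^{-1}=s-\kappa_j$. If $|\kappa_j|$ is minimal,
each term on the left has real part at most $1/2$. So $\re\kappa_j\ge(s+1)/2$.

For even $s$ and $h>0$ we define
\[
\Phi_{s,h}=\Phi_q,\qquad q(\mu)=\prod_{j=1}^s\big(\kappa_j^2h^{-2}-\mu\big),
\]
and we put $\Phi_{s,-h}=\Phi_{s,h}^{-1}$, $\Phi_{s,0}={\rm id}$. For $h>0$ this is
a composition of $s/2$ Lagrangian maps \eqref{dM}, one for each conjugate pair.
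For $s=2$ we have $\theta_2=1+z+z^2/3$ and $\kappa_{1,2}=(3\pm i\sqrt3)/2$, and
\eqref{Lk} with $\kappa=\kappa_1/h$ is exactly \eqref{L4}.

As usual, a method has order $p$ if its one step error is $O(h^{p+1})$ on compact
sets.

\begin{theorem}\label{order}
{\rm a)} There are constants $c,c'$ depending only on $J$ with the following
property. Let $s$ be even, let $(g_0,M_0)\in T^*G$, and put
$\varrho=\|M_0\|+\|A\|^{1/2}>0$. Let $(g_k,M_k)$ be the orbit of this point under
$\Phi_{s,h}$, and $(g(t),M(t))$ its trajectory under $H$. If
$c\varrho|h|\le s/2$, then for all $k\in{\mathbb Z}$
\begin{equation}\label{error}
\|g_k-g(kh)\|+\varrho^{-1}\|M_k-M(kh)\|
\le c'\,|k|\Big(\frac{c\varrho|h|}{s}\Big)^{2s+1}.
\end{equation}

{\rm b)} For any $s\ge1$ and $\gamma_1,\ldots,\gamma_s\in{\mathbb C}$, the method
$\Psi_{\gamma_1h}\circ\cdots\circ\Psi_{\gamma_sh}$ has order at most $2s$. It has
order $2s$ if and only if $\prod_j(1+\gamma_jz)=\theta_s(z)$. The order of
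$\Phi_{s,h}$ is exactly $2s$.
\end{theorem}
{\bf Proof.} For $\theta(z)=\prod_j(1+\gamma_jz)$ and $p_l=\sum_j\gamma_j^l$,
\begin{equation}\label{log}
\frac12\log\frac{\theta(z)}{\theta(-z)}
=\sum_{m\ge0}\frac{p_{2m+1}}{2m+1}z^{2m+1}.
\end{equation}

a) We may assume $h>0$. Take $\gamma_j=1/\kappa_j$. By \eqref{Pade} and
\eqref{roots},
\[
p_1=1,\qquad p_3=\cdots=p_{2s-1}=0,\qquad |p_l|\le s\Big(\frac2{s+1}\Big)^l .
\]
On the energy level of $(g_0,M_0)$ we have $\|M\|\le c_2\varrho$, with $c_2\ge1$
depending only on $J$. Put $c=2c_1c_2$. The hypothesis and \eqref{roots} give
$|\kappa_j|/h\ge2c_1c_2\varrho$, so \eqref{series} holds near this level. All the
Hamiltonians involved commute. Hence $\Phi_{s,h}$ is there the time one map of
$hH+R$, where
\[
R=\sum_{m\ge s}\frac{p_{2m+1}}{2m+1}h^{2m+1}H_m,
\]
and
\[
(g_k,M_k)=\varphi_R^k\big(g(kh),M(kh)\big).
\]
The flow of $R$ stays on the energy level. Put $\zeta=c\varrho h/s\le1/2$. By
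\eqref{speed}, along this flow
\[
\|\dot g\|+\varrho^{-1}\|\dot M\|
\le c_0c_2\sum_{m\ge s}\frac s{2m+1}\zeta^{2m+1}\le c_0c_2\,\zeta^{2s+1}.
\]
Integration over a time interval of length $|k|$ gives \eqref{error}.

b) By Theorem \ref{interp}, the composition is the time one map of
$\sum_m p_{2m+1}h^{2m+1}H_m/(2m+1)$. For $\gamma_j=1/\kappa_j$ and small $h$ it
coincides with $\Phi_{s,h}$. No $H_m$ is constant on $T^*G$, by Lemma \ref{Hm}.
So the order is at least $2s$ exactly when $p_1=1$ and
$p_3=\cdots=p_{2s-1}=0$. By \eqref{log}, this means that $\theta$ satisfies
\eqref{Pade}.

In that case $\theta(z)\theta_s(-z)-\theta(-z)\theta_s(z)$ has degree at most $2s$
and is $O(z^{2s+1})$, so it vanishes. Since $\theta_s(z)$ and $\theta_s(-z)$ are
coprime, $\theta=\theta_s$.

A higher order would require $p_{2s+1}=0$ as well. Then
\[
1-\sum_{m\ge0}p_{2m+1}z^{2m}=1-\sum_{j=1}^s\frac{\gamma_j}{1-\gamma_j^2z^2}
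\]
would have a zero of order greater than $2s$ at the origin. This is impossible for
a rational function of degree at most $2s$ that tends to 1 at infinity. \qed
\vspace{2mm}

{\bf Remark 2.} The bound \eqref{error} involves no nonresonance condition, and it
holds on singular level sets too. For fixed $h$ it shows that $\Phi_{s,h}$
converges to $\varphi_H^h$ superexponentially in $s$, uniformly on compact sets.
Taking $k=1$ and $h=T$, we reach the time $T$ with error $\delta<1/2$ in
$O(\varrho T+\log(1/\delta))$ steps of the form \eqref{dM}.

\section{Integration in theta functions}

We follow the standard method of Baker--Akhiezer functions [D], applied to the
free top in [MV]. In this section the $J_j$ are distinct,
$A={\rm diag}(A_1,\ldots,A_n)$ has distinct entries, and the affine curve
$\det(L(\lambda)-\mu)=0$ is nonsingular.

Adding points $\infty_j$, at which $\mu\sim J_j^2\lambda^2$, gives a compact
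Riemann surface $\Gamma$ of genus $\gamma=(n-1)^2$. Write
$\infty=\sum_j\infty_j$ and $O_i=(0,A_i)$. The left eigenlines of $L$ form a line
bundle on $\Gamma$. It is known [Be], [RSTS] that its dual $\cN$ has degree
$\gamma+n-1$, and that $\cN(-\infty)$ has no nonzero sections.

Let $q$ be as in Theorem \ref{comm}, of degree $s$. Let $\cE$ be the part of the
zero divisor of $q(\mu)$ lying in $\re\lambda<0$. By the symmetry
$\lambda\mapsto-\lambda$, its degree is $sn$. Dissect $\Gamma$ along a canonical
basis of cycles avoiding the points above, and take all integrals inside the
dissected surface. Let $\Theta$ be the Riemann theta function and $\cA$ the Abel
map. Let $\varpi$ be the differential of the third kind with residue divisor
$\cE-s\infty$ and zero $a$-periods. Put
\begin{gather*}
{\bf v}=\cA(s\infty-\cE),\qquad {\bf u}_{ij}=\cA(\infty_j)-\cA(O_i),\\
\beta_{ij}=J_j^s\,q(A_i)^{-1/2}\lim_{x\to\infty_j}\lambda(x)^s
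\exp\int_x^{O_i}\varpi .
\end{gather*}

\begin{theorem}\label{theta}
Let $(g_k,M_k)$, $k\ge0$, be an orbit of $\Phi_q$ with spectral curve $\Gamma$.
There is ${\bf z}\in{\mathbb C}^\gamma$ such that $\Theta({\bf z}+k{\bf v})\ne0$
for all $k$, and
\[
(g_k)_{ij}=(g_0)_{ij}\;\beta_{ij}^k\;
\frac{\Theta({\bf z}+k{\bf v}+{\bf u}_{ij})\,\Theta({\bf z})}
{\Theta({\bf z}+k{\bf v})\,\Theta({\bf z}+{\bf u}_{ij})}
\]
whenever $(g_0)_{ij}\ne0$.
\end{theorem}
{\bf Proof.} Let $L_k$, $U_k$ and $\cN_k$ belong to the $k$th point of the orbit.
A left eigenvector $\psi^0$ of $L_0$ is a row of sections of $\cN_0$ without
common zeros. Then $\psi^k=\psi^0U_0\cdots U_{k-1}$ is a left eigenvector of
$L_k$.

We find its divisor. For $\re\lambda\ge0$ the matrix $U_k$ is invertible. For
$\re\lambda<0$ the matrix $U_k^*$ is invertible, and
$\psi^kU_k=q(\mu)\psi^k(U_k^*)^{-1}$. At infinity $U_k\sim\lambda^sJ^s$. So the
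common divisor of the entries of $\psi^k$ is $k(\cE-s\infty)$, and
$\cN_k=\cN_0\big(k(s\infty-\cE)\big)$.

Let ${\bf z}$ be the Abel image of $\cN_0(-\infty)$, shifted by the Riemann
constants so that effective classes of degree $\gamma-1$ go to zeros of $\Theta$.
Since $\cN_k(-\infty)$ has no sections, $\Theta({\bf z}+k{\bf v})\ne0$.

The eigenline at $\infty_l$ is the $l$th coordinate axis. Hence the divisor of the
entry $\psi_j^k$ is
\[
k(\cE-s\infty)+(\infty-\infty_j)+\Delta_{jk},
\]
with $\Delta_{jk}$ effective of degree $\gamma$. The function
$\Theta_k(x)=\Theta\big({\bf z}+k{\bf v}+\cA(\infty_j)-\cA(x)\big)$ is nonzero at
$\infty_j$. By Riemann's theorem its zero divisor is $\Delta_{jk}$.

The $b$-periods of $\varpi$ are $-2\pi i{\bf v}$. So the function
$\exp\big(k\int^x\varpi\big)\Theta_k(x)/\Theta_0(x)$ is single-valued on
$\Gamma$. It has the same divisor as $\psi_j^k/\psi_j^0$, so the two are
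proportional. The constant is fixed by
$\psi_j^k/\psi_j^0\sim(\lambda J_j)^{sk}$ at $\infty_j$.

Finally, $\psi^0(O_i)$ is proportional to the $i$th row of $g_0$, and
$U_0(0)\cdots U_{k-1}(0)=g_0^\T q(A)^{k/2}g_k$. Thus the value of
$\psi_j^k/\psi_j^0$ at $O_i$ is $q(A_i)^{k/2}(g_k)_{ij}/(g_0)_{ij}$. This gives
the formula. \qed
\vspace{2mm}

{\bf Remark 3.} The proof uses only \eqref{fact} and \eqref{Phiq}. For small
$\epsilon>0$ these hold for $\Psi_\epsilon$, with $s=1$,
$q(\mu)=\epsilon^{-2}-\mu$ and $U=V/\epsilon+\lambda J$. So Theorem \ref{theta}
also integrates this branch of the correspondence of [S1].

\section{Particular cases: the Euler, Clebsch and Manakov problems}

For the free top, $A=0$, the fourth order Lagrange function \eqref{L4} becomes
\[
\bbL=-\frac{\sqrt3}{h}\,\tr\sqrt{J(I+W+W^\T)J}\;.
\]
Its domain consists of the matrices $W$ whose rotation angles are all smaller than
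$2\pi/3$. By Theorem \ref{global}, each $M\in{\rm so}(n)$ comes from exactly one
such $W$. By left invariance, the spatial momentum $gMg^\T$ is conserved.

For the Clebsch case, $A=aa^\T$ with $a\ne0$, put $p=g^\T a$ and
$\tilde p=W^\T p$. Then \eqref{L4} becomes
\[
\bbL=-\frac{\sqrt3}{h}\,\tr\sqrt{J\Big(I+W+W^\T
+\chi\,(p\tilde p^\T+\tilde pp^\T)
-\frac{h^2}3(pp^\T+\tilde p\tilde p^\T)\Big)J}\;,
\]
where $\chi=|a|^{-2}\big((1-h^2|a|^2/3+h^4|a|^4/9)^{1/2}-1\big)$. The reduced map
$(M,p)\mapsto(\tM,\tilde p)$ is a Poisson map defined on the whole of
${\rm e}(n)^*$. It has order four and preserves the undeformed Clebsch integrals.

The construction also covers the general Hamiltonians of Manakov type,
\[
H_f=\frac12\sum_{i<j}\frac{f_i-f_j}{e_i-e_j}M_{ij}^2-\frac12\sum_if_iP_{ii},
\]
with distinct real $e_i$ and arbitrary real $f_i$. The functions
$t\mapsto\sqrt{e_i+t}$ are linearly independent, since their branch points differ.
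So there are $t_1,\ldots,t_n>-\min_ie_i$ and real $\tau_l$ with
$f_i=\sum_l\tau_l\sqrt{e_i+t_l}$ for all $i$. Then $H_f=\sum_l\tau_lH^{(l)}$,
where $H^{(l)}$ is the top with $J_i=\sqrt{e_i+t_l}$.

The Lax matrices of these $n$ tops differ by scalar multiples of $\lambda^2I$.
Hence they have the same spectral integrals, and by Theorem \ref{interp} their
maps $\Phi^{(l)}_{s,\tau_lh}$ commute. The composition of these maps is a global
symplectic discretization of $H_f$ that preserves all spectral integrals. Adding
the $n$ remainders $R$ in the proof of Theorem \ref{order} shows that it satisfies
\eqref{error}, with constants depending on $e$ and $f$.

\section{Conclusion}

Two Moser--Veselov steps with complex conjugate step sizes combine into one real
step with the Lagrange function \eqref{Lk}. Its Legendre transformation is
globally invertible, which is impossible for a Lagrange function that is smooth on
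all of $G\times G$. The resulting maps commute, and this reduces the question of
their accuracy to the rational approximation of the exponential. The outcome is a
family of integrable discretizations of the top, of arbitrarily high order and
with no restriction on the step size or the initial data.

The optimality in Theorem \ref{order} refers to compositions of the steps
$\Psi_\epsilon$ with step sizes independent of the orbit. It says nothing about
methods with orbit-dependent parameters, such as that of [HV]. Our maps are
implicit, and we have not studied their practical cost. It would be interesting to
know whether some order higher than four can be reached by a single integrable
Lagrange function in closed form, without intermediate points.

\end{document}
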